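# A calculus proof that negative powers of gamma variables are self-decomposable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosch and Simon proved that $\Gamma_t^{\xi}$ is self-decomposable for all $t>0$ and $\xi\in(-1,0)$, where $\Gamma_t$ is a gamma variable of shape $t$. We prove this directly from the definition, using one integration by parts, a sign check at a minimum, and Bernstein's theorem. A small variation covers every $\xi<0$.

## 1. Introduction

Let $\Gamma_t$ have density $v^{t-1}e^{-v}/\Gamma(t)$ on $(0,\infty)$. A random variable $X$ is *self-decomposable* if, for every $c\in(0,1)$, one has $X\overset{d}{=}cX+X_c$ for some $X_c$ independent of $X$.

**Theorem** (Bosch and Simon [4]). *For every $t>0$ and $\alpha\in(0,1)$, the variable $\Gamma_t^{-\alpha}$ is self-decomposable.*

The case $t=1$ is the Fréchet law, whose infinite divisibility was a question of Steutel [10]. For $\alpha\ge1$ the conclusion was already known, from the Thorin–Bondesson theory of hyperbolically completely monotone (HCM) functions [2].

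### Previous proofs

I know of two published proofs.

1. Bosch and Simon [4] show that $u\,\Gamma(t+\alpha u+\alpha)/\Gamma(t+\alpha u)$ is the Laplace exponent of a spectrally negative Lévy process. They identify $\Gamma_t^{-\alpha}$ with the exponential functional of this process, using the moment formula and moment determinacy proved by Bertoin and Yor [1]. They conclude with the strong Markov property.

2. The same authors [5, Theorem 4] later proved the stronger fact that $\Gamma_t^{-\alpha}$ is a generalized gamma convolution (GGC). They approximate $-\alpha\log\Gamma_t$ by translated GGCs and apply Bondesson's theorem on exponentials of GGCs [3, Theorem 3]. This deduction is short, but it rests on Bondesson's theorem that products of independent GGCs are GGCs, and hence on HCM theory.

Two other results can be made to yield the theorem. One is closure of the GGC class under powers $q\ge1$, the subject of the recent preprints [9, 11]. It can replace the product theorem in the second proof, because $e^Y=\lim(1+Y/n)^n$. The other is the hitting-time formula of Duhalde, Foucart and Ma [6] for branching processes with immigration, discussed in Section 4.

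### What is new

The contribution is an elementary proof of the full theorem, given in Section 2. It uses no stochastic process, Lévy–Khintchine formula, moment problem, approximation argument, or GGC or HCM theory. Beyond calculus, dominated convergence and Fubini's theorem, it needs only the following textbook result [7, §XIII.4].

**Bernstein's theorem.** *Let $h$ be smooth on $(0,\infty)$, with $h(0+)=1$ and $(-1)^nh^{(n)}\ge0$ for all $n\ge0$. Then $h(\lambda)=\mathbb E\,e^{-\lambda Y}$ for some random variable $Y\ge0$.*

Section 3, which is not needed for the theorem, extends the argument to $\alpha>1$. The method of [4] does not apply in that range. We do not reprove the stronger GGC property of [5].

## 2. Proof of the theorem

We first record what happens at a minimum of a signed Laplace transform.

**Lemma.** *Let $V>0$ and $W$ be real random variables, with $W$ bounded. Suppose that $u(x)=\mathbb E[e^{-xV}W]$ attains its minimum over $[0,\infty)$ at a point $x_0>0$. Put $M=e^{-x_0V}W$. Then*
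$$
\mathbb E[V^{p}M]\;\le\;0\;\le\;\mathbb E[V^{1+p}M]\qquad\text{for all }p\in(0,1].
$$

*Proof.* Since $x_0>0$, the variable $V^qM$ is bounded for each $q\ge0$, and $u$ is smooth near $x_0$. We have $\mathbb E[VM]=-u'(x_0)=0$ and $\mathbb E[V^2M]=u''(x_0)\ge0$. This is the case $p=1$.

Let $p<1$. For every $z>0$, the inequality $u(x_0+z)\ge u(x_0)$ and the equality $\mathbb E[VM]=0$ give
$$
\mathbb E\big[(1-e^{-zV})M\big]\le0,\qquad
\mathbb E\big[(e^{-zV}-1+zV)M\big]\ge0 .
$$
Integrate the first inequality against $z^{-1-p}\,dz$ and the second against $z^{-2-p}\,dz$. By scaling,
$$
\int_0^\infty\frac{1-e^{-zV}}{z^{1+p}}\,dz=A\,V^p,\qquad
\int_0^\infty\frac{e^{-zV}-1+zV}{z^{2+p}}\,dz=B\,V^{1+p},
$$
with constants $A,B\in(0,\infty)$ depending only on $p$. Both integrands are nonnegative and $V^p|M|$, $V^{1+p}|M|$ are bounded, so Fubini's theorem applies and gives the claim. ∎

Now fix $t>0$ and $\alpha\in(0,1]$. Write
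$$
G=\Gamma_t,\qquad X=G^{-\alpha},\qquad \varphi(\lambda)=\mathbb E\,e^{-\lambda X}.
$$
For $\lambda,v>0$, $x\ge0$ and $n\ge0$, define
$$
w_n(v)=\Big(-\frac{\partial}{\partial\lambda}\Big)^{n}\,\frac{e^{-\lambda v^{-\alpha}}}{\varphi(\lambda)},
\qquad
u_n(x)=\mathbb E\big[e^{-xG}w_n(G)\big].
$$
The dependence on $\lambda$ is left implicit.

**Step 1: it suffices to show that $u_n\ge0$ for all $n$.**

With $y=v^{-\alpha}$, the function $w_n$ is $e^{-\lambda y}$ times a polynomial in $y$ whose coefficients are smooth in $\lambda$. It is therefore bounded in $v$, locally uniformly in $\lambda>0$. So we may differentiate under the expectation. Computing $u_0$ by the substitution $s=(1+x)v$ in the gamma integral, we get
$$
u_n(x)=(1+x)^{-t}\Big(-\frac{\partial}{\partial\lambda}\Big)^{n}\,
\frac{\varphi\big((1+x)^{\alpha}\lambda\big)}{\varphi(\lambda)}. \tag{1}
$$

Suppose that all the $u_n$ are nonnegative. Given $c\in(0,1)$, choose $x>0$ with $(1+x)^\alpha=1/c$. By (1) and Bernstein's theorem, $\varphi(\lambda/c)/\varphi(\lambda)=\mathbb E\,e^{-\lambda Y}$ for some $Y\ge0$, which we take independent of $X$. Then $X/c\overset d=X+Y$, that is, $X\overset d=cX+cY$.

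**Step 2: an integration by parts.**

By definition, $v^{1+\alpha}w_0'(v)=\alpha\lambda\,w_0(v)$. Applying $(-\partial/\partial\lambda)^n$ gives, for $n\ge1$,
$$
v^{1+\alpha}w_n'(v)=\alpha\big(\lambda w_n(v)-n\,w_{n-1}(v)\big).
$$
Multiply by $v^{t-1}e^{-(1+x)v}/\Gamma(t)$ and integrate over $(0,\infty)$, by parts on the left. There are no boundary terms, because $w_n$ is bounded and $v^{t+\alpha}e^{-(1+x)v}$ vanishes at $0$ and at $\infty$. We obtain
$$
\mathbb E\Big[\big((1+x)G^{1+\alpha}-(t+\alpha)G^{\alpha}\big)\,e^{-xG}w_n(G)\Big]
=\alpha\big(\lambda u_n(x)-n\,u_{n-1}(x)\big). \tag{2}
$$

**Step 3: induction on $n$.**

Fix $\lambda>0$. Clearly $u_0\ge0$. Let $n\ge1$ and assume that $u_{n-1}\ge0$ on $[0,\infty)$.

By (1), $u_n(0)=0$. By dominated convergence, $u_n$ is continuous on $[0,\infty)$ and tends to $0$ at infinity. So if $u_n$ took a negative value, it would attain a negative minimum at some $x_0>0$.

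At $x=x_0$, the left side of (2) is nonnegative, by the Lemma with $V=G$, $W=w_n(G)$ and $p=\alpha$. The right side is strictly negative, because $u_n(x_0)<0\le u_{n-1}(x_0)$. This contradiction shows that $u_n\ge0$, and proves the theorem. ∎

## 3. The remaining negative powers

Section 2 included $\alpha=1$. The same argument recovers the known case $\alpha>1$ without HCM theory.

**Proposition.** *The variable $\Gamma_t^{-\alpha}$ is also self-decomposable for all $t>0$ and $\alpha>1$.*

*Proof.* Keep the notation above. Step 1 holds for every $\alpha>0$, so it is enough to show that $u_n\ge0$.

Put $\beta=1/\alpha\in(0,1)$ and $V=G^\alpha=1/X$. The density of $V$ is proportional to $v^{\beta t-1}e^{-v^\beta}$. Define
$$
\tilde w_n(v)=w_n(v^\beta)=\Big(-\frac{\partial}{\partial\lambda}\Big)^{n}\frac{e^{-\lambda/v}}{\varphi(\lambda)},
\qquad
\tilde u_n(x)=\mathbb E\big[e^{-xV}\tilde w_n(V)\big].
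$$
For $n\ge1$ we have $\tilde u_n(0)=u_n(0)=0$ and $v^2\tilde w_n'=\lambda\tilde w_n-n\tilde w_{n-1}$. Integrating by parts as in Step 2 gives
$$
\mathbb E\Big[\big(xV^2+\beta V^{1+\beta}-(1+\beta t)V\big)\,e^{-xV}\tilde w_n(V)\Big]
=\lambda\tilde u_n(x)-n\,\tilde u_{n-1}(x).
$$
If $\tilde u_n$ attains its minimum at $x_0>0$, the left side is nonnegative there, by the Lemma with $p=1$ and $p=\beta$. The induction of Step 3 therefore shows that $\tilde u_n\ge0$ for all $n$.

Finally, $e^{-xv^\beta}=\int e^{-zv}\rho_x(dz)$ for a probability measure $\rho_x$ on $[0,\infty)$. For $x>0$ this is a positive stable law [7, §XIII.6], and $\rho_0=\delta_0$. Since $G=V^\beta$, Fubini's theorem gives
$$
u_n(x)=\int\tilde u_n(z)\,\rho_x(dz)\ge0. \qquad ∎
$$

## 4. Origin of the ideas

Nothing in this section is used in the proofs.

The Lemma is the familiar maximum principle for one-sided fractional derivatives of orders $p$ and $1+p$, written for Laplace transforms.

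Up to the factor $\alpha$ and the shift $x\mapsto1+x$, the left side of (2) is a Markov generator applied to $u_n$. It is the generator of the continuous-state branching process with branching mechanism $q^{1+\alpha}/\alpha$ and immigration mechanism $(t+\alpha)q^\alpha/\alpha$. Patie [8] studied such self-similar processes in connection with exponential functionals.

The analogue of (2) for $n=0$ is a special case of an eigenfunction identity that Duhalde, Foucart and Ma [6, Section 3] also obtain by integration by parts. Their Theorem 1 identifies $u_0(x)$ with the Laplace transform of the possibly infinite passage time from $1+x$ to $1$. That identification requires the process and Dynkin's formula. In this language, (2) is the classical recursion for discounted moments of a hitting time. Step 3 obtains the signs directly from the recursion, so the process never has to be constructed.
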